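\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=3.3cm]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{problem}[thm]{Problem}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\ee}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dev}{\mathrm{dev}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[A global structure theorem]{A sharp global structure theorem for stochastic processes indexed by the discrete hypercube}
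\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a finite set with $|A|\geq 3$, and let $\langle D_t:t\in A^n\rangle$ be events in a probability space. Dodos and Tyros proved that if this process is stationary and fails to be independent along combinatorial lines, then it correlates with an intersection of insensitive processes. They asked for a global version, without stationarity. We prove one for arbitrary processes, with optimal bounds. If the average correlation over all lines deviates by $\sigma$ from the independent value, then for every $0\leq m\leq n/2$ the process has correlation at least $\big(\frac{m+1}{n+2}\big)^{O(\log(1/\sigma))}$ with an intersection of processes which are insensitive in all but $m$ coordinates. For large $n$ this is sharp for every such $m$, up to the constant in the exponent. With slightly more than $n/2$ exceptional coordinates the correlation is at least $\sigma/|A|^2$.
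\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation/Overview}

Let $A$ be a set with $k\geq2$ elements, and let $\cD=\langle D_t:t\in A^n\rangle$ be a stochastic process, by which we mean a family of events in a probability space $(\Omega,\mathcal F,\PP)$. Fix a symbol $x\notin A$. For $v\in(A\cup\{x\})^n$ and $\alpha\in A$, write $v(\alpha)\in A^n$ for the result of substituting $\alpha$ for $x$. If $x$ occurs in $v$, then $v$ is a \emph{variable word} and $\{v(\alpha):\alpha\in A\}$ is a \emph{combinatorial line}. The density Hales--Jewett theorem of Furstenberg and Katznelson \cite{FK} leads to the question of what structure $\cD$ must have when its events are far from independent along lines.

\subsubsection{The stationary case}

The relevant structure goes back to Shelah \cite{Sh1}. A map on $A^n$, whose values may be numbers or events, is \emph{$(\alpha,\beta)$-insensitive} if its value never changes when one occurrence of $\alpha$ is replaced by $\beta$. The process $\cD$ is \emph{$\eta$-stationary} if, for each nonempty $\Gamma\subseteq A$, the quantity $\PP\big(\bigcap_{\alpha\in\Gamma}D_{v(\alpha)}\big)$ varies by at most $\eta$ over all variable words $v$.

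\begin{thm}[Dodos and Tyros {\cite[Theorem 1.6]{DT}}]\label{t:DT}
Let $n\geq k$, and let $\ee,\sigma,\eta>0$ satisfy $\ee\leq1-\frac1{2k}$, $\sigma\leq\frac{\ee^{k-1}}{2k}$ and $\eta\leq\frac{\sigma}{4^{k-1}}$. Suppose that $\cD$ is $\eta$-stationary, that $|\PP(D_t)-\ee|\leq\eta$ for all $t$, and that $|\PP(\bigcap_{t\in G}D_t)-\ee^{|G|}|>\sigma$ for some nonempty subset $G$ of a line. Then there are $\beta\in A$ and $(\alpha,\beta)$-insensitive processes $\langle E^\alpha_t\rangle$, $\alpha\neq\beta$, such that the events $S_t=\bigcap_{\alpha\neq\beta}E^\alpha_t$ satisfy
\[ \PP(S_t)\geq\frac{\ee^{k-1}}{4k}\quad\text{and}\quad\PP(D_t\,|\,S_t)\geq\ee+\frac{\sigma}{4^{k-1}} \]
whenever $\beta$ occurs in $t$.
\end{thm}

\subsubsection{Arbitrary processes}

The proof of Theorem \ref{t:DT} works with variable words that omit $\beta$. These form an exponentially small fraction of all variable words, and stationarity is what gives access to them. Dodos and Tyros single this out as an obstacle to treating general processes \cite[Remark 3.8]{DT}. They suggest averaging over all lines, and they ask for a ``global'' structure theorem \cite[Subsection 4.2]{DT}.

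We use the unweighted average. From now on $v$ is uniformly distributed in $(A\cup\{x\})^n$; the words without $x$, whose total mass is $(\frac{k}{k+1})^n$, are included for convenience. Let $\mu_\alpha$ be the distribution of $v(\alpha)$. It is the product measure in which the letter $\alpha$ has probability $\frac2{k+1}$ and every other letter has probability $\frac1{k+1}$. Set $\ee_\alpha\coloneqq\E_{t\sim\mu_\alpha}\PP(D_t)$ and
\[ \dev(\cD)\coloneqq\max_{\emptyset\neq\Gamma\subseteq A}\Big|\,\E_v\,\PP\Big(\bigcap_{\alpha\in\Gamma}D_{v(\alpha)}\Big)-\prod_{\alpha\in\Gamma}\ee_\alpha\Big|. \]

\begin{problem}\label{p:main}
How much of Theorem \emph{\ref{t:DT}} survives under the sole assumption that $\dev(\cD)\geq\sigma$?
\end{problem}

\subsection{The main result}

The answer is a trade-off between the strength of the correlation and the number of coordinates at which insensitivity may fail. The first notion below is the local insensitivity of \cite[Definition 8.1]{DT}.

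\begin{defn}
Let $J\subseteq\{1,\dots,n\}$. A map on $A^n$ is \emph{$(\alpha,\beta)$-insensitive outside $J$} if its value never changes when $\alpha$ is replaced by $\beta$ at a coordinate outside $J$. A process $\cS=\langle S_t:t\in A^n\rangle$ in $(\Omega,\mathcal F,\PP)$ is \emph{$(\beta,J)$-structured} if $S_t=\bigcap_{\alpha\neq\beta}E^\alpha_t$, where each $\langle E^\alpha_t\rangle$ is $(\alpha,\beta)$-insensitive outside $J$. Its \emph{correlation} with $\cD$ is
\[ \Delta_\beta(\cD,\cS)\coloneqq\E_{t\sim\mu_\beta}\big[\PP(D_t\cap S_t)-\ee_\beta\,\PP(S_t)\big]. \]
\end{defn}

Regard $\cD$ and $\cS$ as events in $(A^n\times\Omega,\mu_\beta\times\PP)$. If $\Delta_\beta(\cD,\cS)\geq\delta>0$, then $\cS$ has probability at least $\delta$, and the conditional probability of $\cD$ given $\cS$ is at least $\ee_\beta+\delta$. This is the conclusion of Theorem \ref{t:DT} in averaged form.

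\begin{thm}\label{t:main}
For every $k\geq3$ there is $C>0$ with the following property. Let $|A|=k$, $n\geq1$ and $0<\sigma\leq1/2$, and let $\cD=\langle D_t:t\in A^n\rangle$ be an arbitrary process. Then either
\begin{enumerate}
\item[(i)] $\dev(\cD)<\sigma$, or
\item[(ii)] there is $\beta\in A$ for which both of the following hold.
\begin{enumerate}
\item[(a)] For every integer $0\leq m\leq n/2$ there is a $(\beta,J)$-structured process $\cS$ with
\begin{equation}\label{e:a}
|J|\leq m\quad\text{and}\quad\Delta_\beta(\cD,\cS)\geq\Big(\frac{m+1}{n+2}\Big)^{C\log(1/\sigma)}.
\end{equation}
\item[(b)] There is a $(\beta,J)$-structured process $\cS$ with
\begin{equation}\label{e:b}
|J|\leq\frac n2+\sqrt{n\log(k/\sigma)}\quad\text{and}\quad\Delta_\beta(\cD,\cS)\geq\frac{\sigma}{k^2}.
\end{equation}
\end{enumerate}
\end{enumerate}
\end{thm}

The substance of the theorem is part (ii.a). For $m=\lfloor\gamma n\rfloor$ it gives insensitivity in a $1-\gamma$ fraction of the coordinates, with correlation $\sigma^{O(\log(1/\gamma))}$ independent of $n$. For $m=0$ it gives exactly the structured processes of Theorem \ref{t:DT}, with correlation $(n+2)^{-O(\log(1/\sigma))}$. Part (ii.b) is elementary. It retains the linear dependence on $\sigma$ and replaces the exponential loss in $k$ by a quadratic one. The same replacement can be made in Theorem \ref{t:DT} itself (Remark \ref{r:stat}).

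\subsection{Optimality}

One process shows that \eqref{e:a} is sharp for all $m$ at once.

\begin{thm}\label{t:sharp}
For every $k\geq3$ there is $c>0$ with the following property. Let $|A|=k$, let $0<\sigma\leq c$, and let $n$ be sufficiently large in terms of $k$ and $\sigma$. Then there is a process $\cD$ with $\PP(D_t)=1/2$ for all $t\in A^n$ and $\dev(\cD)\geq\sigma$, such that
\[ \Delta_\beta(\cD,\cS)\leq\Big(\frac{m+1}{n+2}\Big)^{c\log(1/\sigma)} \]
whenever $\beta\in A$, $|J|\leq m\leq n/2$ and $\cS$ is $(\beta,J)$-structured.
\end{thm}

In particular, the literal extension of Theorem \ref{t:DT} to arbitrary processes is false: no bound independent of $n$ is possible if $|J|=o(n)$. Theorems \ref{t:main} and \ref{t:sharp} together answer Problem \ref{p:main}.

\subsection{Related work}

Austin \cite{Au} proved an infinitary structure theorem under a stationarity hypothesis. Polymath \cite{P} and Dodos, Kanellopoulos and Tyros \cite{DKT} showed that a dense set without lines correlates with an intersection of insensitive sets inside a subspace of much smaller dimension. For $k=3$, Bhangale, Khot, Liu and Minzer \cite{BKLM1} obtained an efficient density increment of this kind, also after passing to subspaces.

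Global inverse theorems for correlations in product spaces are known under connectivity hypotheses; see \cite{BKM,BKLM2} and the survey \cite{Mi}. They do not apply here, because the distribution of a combinatorial line is not pairwise connected when $k\geq3$. Our results concern structure only, and we claim no new bound for the density Hales--Jewett numbers. For these see \cite{BKLM1,P} and the recent preprint \cite{Sh2}.

\subsection{Outline of the argument}

Section \ref{s:lines} proves part (ii.b) and reduces part (ii.a) to an inverse theorem for the average $\E_v\prod_\alpha f_\alpha(v(\alpha))$. The inverse theorem has a combinatorial ingredient and an analytic one.

The combinatorial ingredient (Section \ref{s:sim}) is a sequence of applications of the Cauchy--Schwarz inequality which depends only on $k$. It replaces the line by a larger configuration that still contains $t=v(\beta)$. This configuration carries a second distribution $\nu_0$, with the same marginals, under which every factor other than $f_\beta(t)$ is a random insensitive function of $t$.

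The Cauchy--Schwarz inequality says nothing about the average under $\nu_0$. The analytic ingredient (Section \ref{s:sys}) is that the average is a holomorphic function of the distribution, with bounds independent of $n$. It therefore cannot be too small throughout a $\gamma$-neighborhood of $\nu_0$. Moving a distance $\gamma$ away from $\nu_0$ costs about $\gamma n$ exceptional coordinates. Section \ref{s:inv} combines the two ingredients, and Section \ref{s:ex} proves Theorem \ref{t:sharp}.

The distribution $\nu_0$ is an analogue of the random cones used for coboundary expansion \cite{Gr,DD}, and its construction uses collapses in the sense of Wegner \cite{We}. The analytic part uses the tensorization of maximal correlation \cite{Wi} and Bernstein's argument for separately analytic functions (see \cite{JP}).

\section{Combinatorial background}

We write $[n]=\{1,\dots,n\}$, and logarithms are natural. The notation $J\sim\gamma$ means that $J$ contains each element of $[n]$ independently with probability $\gamma$. For $f\colon A^n\to\mathbb R$ set
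\[ \|f\|_{\beta,J}\coloneqq\max\ \E_{t\sim\mu_\beta}\Big[f(t)\prod_{\alpha\neq\beta}g_\alpha(t)\Big], \]
where each $g_\alpha\colon A^n\to[-1,1]$ ranges over the functions that are $(\alpha,\beta)$-insensitive outside $J$. This quantity increases with $J$, and inserting an absolute value does not change it. By multilinearity, the maximum is attained at functions with values in $\{-1,1\}$.

\begin{fact}\label{f:one}
If $k\geq3$, then $\|f\|_{\beta,J\cup\{i\}}\leq k\,\|f\|_{\beta,J}$.
\end{fact}

\begin{proof}
Split the average according to the value $a$ of $t_i$. In each part, fix the $i$-th argument of every $g_\alpha$ to be $a$, which makes $g_\alpha$ insensitive outside $J$. It remains to absorb $\mathbf 1_{[t_i=a]}$ into the product. If $a\neq\beta$, this function is $(\alpha,\beta)$-insensitive for any $\alpha\notin\{a,\beta\}$. For $a=\beta$ use $\mathbf 1_{[t_i=\beta]}=\prod_{a'\neq\beta}(1-\mathbf 1_{[t_i=a']})$.
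\end{proof}

We also need the box norm inequality (see, \emph{e.g.}, \cite{Go}). Let $y_1,\dots,y_p$ be independent random variables with finite ranges, and let $y^0_j,y^1_j$ be independent copies of $y_j$. If $h,g_1,\dots,g_p$ are real functions of $(y_1,\dots,y_p)$, where $|g_j|\leq1$ and $g_j$ does not depend on $y_j$, then
\begin{equation}\label{e:box}
\big|\E[h\,g_1\cdots g_p]\big|^{2^p}\leq\E\prod_{e\in\{0,1\}^p}h(y_1^{e_1},\dots,y_p^{e_p}).
\end{equation}

\section{Correlations over combinatorial lines}\label{s:lines}

In this section we deduce Theorem \ref{t:main} from the following inverse theorem, whose proof occupies Sections \ref{s:sys}--\ref{s:inv}.

\begin{thm}\label{t:inv}
For every $k\geq2$ there is $C>0$ with the following property. Let $|A|=k$ and $0<\sigma,\gamma\leq1/2$. If the functions $f_\alpha\colon A^n\to[-1,1]$ satisfy $|\E_v\prod_{\alpha\in A}f_\alpha(v(\alpha))|\geq\sigma$, then for every $\beta\in A$
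\[ \E_{J\sim\gamma}\,\|f_\beta\|_{\beta,J}\geq\gamma^{C\log(1/\sigma)}. \]
\end{thm}

\subsection{Selecting the letter $\beta$}

\begin{lem}\label{l:tel}
Let $\dev(\cD)\geq\sigma>0$. Then there are $\beta\in A$ and processes $\langle F^\alpha_t\rangle$, $\alpha\neq\beta$, each equal to $\langle D_t\rangle$, $\langle D_t^\complement\rangle$ or $\langle\Omega\rangle$, such that
\begin{equation}\label{e:tel}
\E_v\int\big(\mathbf 1_{D_{v(\beta)}}-\ee_\beta\big)\prod_{\alpha\neq\beta}\mathbf 1_{F^\alpha_{v(\alpha)}}\,d\PP\geq\sigma\Big/\binom k2\geq\frac{2\sigma}{k^2}.
\end{equation}
\end{lem}

\begin{proof}
Let $\Gamma=\{\alpha_1,\dots,\alpha_p\}$ attain $\dev(\cD)$. Set $a_j=\E_v\PP(\bigcap_{i\leq j}D_{v(\alpha_i)})$, with $a_0=1$, and $c_j=a_j-\ee_{\alpha_j}a_{j-1}$. Then $c_1=0$, and telescoping gives $\sum_j|c_j|\geq\sigma$. Hence $|c_j|\geq(j-1)\sigma/\binom k2$ for some $j\geq2$. Put $\beta=\alpha_j$.

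The number $c_j$ is the covariance, jointly over $v$ and $\Omega$, of the events $D_{v(\beta)}$ and $\bigcap_{i<j}D_{v(\alpha_i)}$. If $c_j>0$, we are done. Otherwise, partition the complement of the second event into the $j-1$ events $D_{v(\alpha_l)}^\complement\cap\bigcap_{i<l}D_{v(\alpha_i)}$, $l<j$. Their covariances with $D_{v(\beta)}$ sum to $|c_j|$, so one of them is at least $\sigma/\binom k2$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

Assume that (i) fails, and apply Lemma \ref{l:tel}.

\medskip
\noindent\textsc{Part} (ii.b). We apply the projections of \cite{DT} to a random half of the coordinates. Let $t^{J,a}$ be obtained from $t$ by replacing each $\beta$ outside $J$ by $a\in A\cup\{x\}$. If $t\sim\mu_\beta$ and $J\sim1/2$ are independent, then $v=t^{J,x}$ is uniform, $v(\beta)=t$ and $v(\alpha)=t^{J,\alpha}$. The process $\cS^J$ given by $S^J_t=\bigcap_{\alpha\neq\beta}F^\alpha_{t^{J,\alpha}}$ is $(\beta,J)$-structured, and \eqref{e:tel} says that $\E_J\Delta_\beta(\cD,\cS^J)\geq2\sigma/k^2$. By Hoeffding's inequality, the bound on $|J|$ in \eqref{e:b} fails with probability at most $\sigma^2/k^2$. Since $\Delta_\beta\leq1$, some $J$ satisfies \eqref{e:b}.

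\medskip
\noindent\textsc{Part} (ii.a). Set $\sigma_1=\sigma/k^2$, $\rho=\frac{m+1}{n+2}\leq\frac12$ and $\gamma=\rho/k$. For $\omega\in\Omega$ let $f^\omega(t)=\mathbf 1_{D_t}(\omega)-\ee_\beta$, and put $N(J)=\int\|f^\omega\|_{\beta,J}\,d\PP$. The set of $\omega$ for which the average over $v$ in \eqref{e:tel} is at least $\sigma_1$ has probability at least $\sigma_1$. So Theorem \ref{t:inv} gives
\[ \E_{J\sim\gamma}N(J)\geq\sigma_1\gamma^{C\log(1/\sigma_1)}. \]
Let $J_0$ maximize $N$ among sets of size at most $m$. By Fact \ref{f:one}, we have $N(J)\leq(1+k^{|J|-m})N(J_0)$ for every $J$. Moreover $\E k^{|J|}\leq e^{k\gamma n}\leq e^{m+1}\leq3k^m$. Therefore $N(J_0)\geq\frac14\sigma_1\gamma^{C\log(1/\sigma_1)}$.

There are only finitely many functions $f^\omega$. For each of them choose $\{-1,1\}$-valued functions $g^\omega_\alpha$ attaining $\|f^\omega\|_{\beta,J_0}$. The sign patterns of $(g^\omega_\alpha(t))_{\alpha\neq\beta}$ partition $A^n\times\Omega$ into $2^{k-1}$ processes, all of them $(\beta,J_0)$-structured. Their correlations with $\cD$ sum to zero, and the absolute values of these correlations sum to at least $N(J_0)$. Hence one correlation is at least $2^{-k}N(J_0)$. Since $\rho,\sigma\leq1/2$, this gives \eqref{e:a} after enlarging $C$. \qed

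\begin{rem}\label{r:stat}
If the condition on $\eta$ in Theorem \ref{t:DT} is replaced by $\eta\leq\sigma/(20k^2)$, then its conclusion holds with increment $\sigma/(4k^2)$. Indeed, take a subset $G$ of a line, of least size, with $|\PP(\bigcap_{t\in G}D_t)-\ee^{|G|}|>\sigma/4$. Run the proof of Lemma \ref{l:tel} on $G$ alone, with $\ee$ in place of each $\ee_\alpha$; now $|c_1|\leq\eta$. This yields \eqref{e:tel} for that one line, with lower bound $(\sigma/4-\eta)/\binom k2$. At most one event is complemented, so stationarity transfers the bound to every line at a cost of $4\eta$. Thus, for $S_t=S^\emptyset_t$ and every $t$ containing $\beta$,
\[ \PP(D_t\cap S_t)-\ee\,\PP(S_t)\geq\frac{\sigma}{2k^2}-5\eta\geq\frac{\sigma}{4k^2}. \]
The minimality of $G$ gives $\PP(S_t)\geq\ee^{k-1}(1-\ee)-\sigma/2\geq\ee^{k-1}/(4k)$.
\end{rem}

\section{Systems and their laws}\label{s:sys}

\subsection{Definitions/Notation}

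\begin{defn}
A \emph{system} $\cK$ consists of a finite set $T$, called the \emph{root}, a finite family of finite sets, called the \emph{views}, and a positive \emph{weight} $w(y)$ for each \emph{vertex} $y$. Here a vertex is an element of the root or of a view. We write $w(B)=\sum_{y\in B}w(y)$, and we require the root and every view to have weight less than $1$.

A \emph{state} is a set of vertices which meets the root and each view in at most one point. A \emph{law} is a probability measure on the states under which each vertex $y$ appears with probability $w(y)$. A law is \emph{hereditary} if its support is closed under taking subsets, and \emph{positive} if its support contains every state.
\end{defn}

Let $B$ be a subset of the root or of a view. Under any law, the intersection of the state with $B$ equals $\{y\}$ with probability $w(y)$ for each $y\in B$, and is empty otherwise. We call this the \emph{standard distribution} on $B$.

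An \emph{assignment} of dimension $n$ consists of a \emph{root function} $f\colon(2^T)^n\to[-1,1]$ and a function $g_\tau\colon(2^\tau)^n\to[-1,1]$ for each view $\tau$. Its value at a law $\nu$ is
\begin{equation}\label{e:Phi}
\Phi(\nu)\coloneqq\sum_{\mathbf Z}\nu(Z_1)\cdots\nu(Z_n)\,f(\mathbf Z\cap T)\prod_\tau g_\tau(\mathbf Z\cap\tau),
\end{equation}
where $\mathbf Z=(Z_1,\dots,Z_n)$ runs over $n$-tuples of states and intersections are taken coordinatewise. This is a polynomial in $\nu$, so it is also defined for complex measures.

\subsection{Doubling}

Let $U$ be a set of vertices. For each vertex $y\notin U$ create a copy $y'$ of the same weight. Put $y'=y$ for $y\in U$, and write $B'=\{y':y\in B\}$. The \emph{double of $\cK$ along $U$} has root $T$. Its views are $T'$, together with $\tau$ and $\tau'$ for every view $\tau\not\subseteq U$ of $\cK$. Thus the views contained in $U$ are discarded.

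\begin{lem}\label{l:double}
For every hereditary law $\nu$ of $\cK$ there is a hereditary law $\nu'$ of the double with the following property. Every assignment on $\cK$ gives an assignment on the double, with the same root function, whose value at $\nu'$ is at least $\Phi(\nu)^2$.
\end{lem}

\begin{proof}
Let $Y$ and $Z$ have distribution $\nu$, agree on $U$, and be conditionally independent given $Z\cap U$. Let $\nu'$ be the distribution of $Y\cup Z'$, restricted to the vertices of the double. This is a law, and it is hereditary because $\nu$ is. The factors $g_\tau$ with $\tau\subseteq U$ depend only on $\mathbf Z\cap U$, so the Cauchy--Schwarz inequality gives
\[ \Phi(\nu)^2\leq\E\Big[\,\E\Big(f\prod_{\tau\not\subseteq U}g_\tau\,\Big|\,\mathbf Z\cap U\Big)^2\Big]. \]
The right-hand side is the value at $\nu'$ when we place $f$ on $T$ and $T'$, and $g_\tau$ on $\tau$ and $\tau'$. (Functions placed on coinciding views are multiplied.)
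\end{proof}

\subsection{Changing the law}

The main result of this section lets us move from a hereditary law to the vicinity of any positive law.

\begin{prop}\label{p:cont}
Let $\nu$ be a hereditary law and $\nu_0$ a positive law of a system $\cK$. There is $C=C(\cK,\nu,\nu_0)$ with the following property. If $0<\sigma,\gamma\leq1/2$ and an assignment of any dimension satisfies $|\Phi(\nu)|\geq\sigma$, then there are a law $\nu_1$ and $z\in[0,\gamma]$ with
\[ \big|\Phi\big((1-z)\nu_0+z\nu_1\big)\big|\geq\gamma^{C\log(1/\sigma)}. \]
\end{prop}

We need two lemmas. The first is a standard estimate from complex analysis.

\begin{lem}\label{l:complex}
For every $0<r\leq1$ there is $c>0$ with the following property. If a polynomial $\phi$ satisfies $|\phi|\leq1$ on the complex $r$-neighborhood of $[0,1]$, and $0<\gamma\leq1/2$, then
\[ |\phi(1)|\leq\Big(\max_{[0,\gamma]}|\phi|\Big)^{c/\log(1/\gamma)}. \]
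\end{lem}

\begin{proof}
Replacing $\gamma$ by $r\gamma/8$ affects only $c$, so assume that $\gamma\leq r/8$. Let $\delta=\max_{[0,\gamma]}|\phi|$. The map $\zeta\mapsto\frac\gamma4(\zeta+2+\zeta^{-1})$ sends the unit circle onto $[0,\gamma]$. It sends the circle $|\zeta|=2r/\gamma$ into the disc $|z|<r$, and the circle $|\zeta|=r/\gamma$ onto an ellipse enclosing the disc $|z|\leq r/8$. By Hadamard's three circles theorem and the maximum principle, $|\phi|\leq\delta^{\log2/\log(2r/\gamma)}$ on the latter disc. Finally, the two-constants theorem (see \cite{Ra}) gives $|\phi(1)|\leq(\max_{|z|\leq r/8}|\phi|)^{c'}$, where $c'>0$ is a harmonic measure depending only on $r$.
\end{proof}

For a state $Z$ and distinct $a,b\in Z$, define the signed measure
\begin{equation}\label{e:move}
\pi=\delta_Z-\delta_{Z\setminus\{a\}}-\delta_{Z\setminus\{b\}}+\delta_{Z\setminus\{a,b\}}.
\end{equation}
Adding a multiple of $\pi$ changes neither the total mass nor the probability of any vertex.

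\begin{lem}\label{l:sep}
For every $\kappa>0$ there is $r>0$ with the following property. If a law $\nu$ gives mass at least $\kappa$ to each of $Z\setminus\{a\}$, $Z\setminus\{b\}$ and $Z\setminus\{a,b\}$, then $|\Phi(\nu+z\pi)|\leq1$ for every assignment and every complex $z$ with $|z|\leq r$.
\end{lem}

\begin{proof}
Condition a state $Y$ on $Y\setminus\{a,b\}$, whose distribution under $\nu+z\pi$ does not depend on $z$. The indicators of $a$ and $b$ then have a complex joint distribution on $\{0,1\}^2$, whose marginals $p,p'$ do not depend on $z$ either. This joint distribution defines a bilinear form on $L^2(p)\times L^2(p')$. We claim that the form has norm at most $1$.

If $Y\setminus\{a,b\}\neq Z\setminus\{a,b\}$, the joint distribution is a probability measure, and the claim is the Cauchy--Schwarz inequality. Otherwise, use the orthonormal bases consisting of the constant $1$ and a real function of mean zero. The form has matrix $\mathrm{diag}(1,\varrho(z))$, where $\varrho(0)$ is, up to sign, the correlation coefficient of the two indicators. The outcomes $00$, $01$ and $10$ have positive probability, so $|\varrho(0)|<1$. By compactness, $|\varrho(z)|\leq1$ for $|z|\leq r(\kappa)$. This proves the claim.

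Now fix the sets $Z_i\setminus\{a,b\}$, $i\in[n]$, in \eqref{e:Phi}. Since $Z$ is a state, neither the root nor any view contains both $a$ and $b$. So the integrand is a function of the $n$ indicators of $a$ times a function of the $n$ indicators of $b$, both bounded by $1$. Its conditional integral is the value, at this pair, of a tensor product of $n$ forms as above. A tensor product of Hilbert space contractions is a contraction, and the lemma follows by averaging.
\end{proof}

\begin{proof}[Proof of Proposition \emph{\ref{p:cont}}]
All constants below depend only on $\cK,\nu,\nu_0$. List the states of size at least $2$ as $Y_1,\dots,Y_q$, in order of nondecreasing size. If $q=0$ there is only one law, so assume that $q\geq1$. For each $l$ fix a measure $\pi_l$ of the form \eqref{e:move} with $Z=Y_l$.

\smallskip
\noindent\textit{Step 1: reaching a positive law.} Since $\nu$ is hereditary and the weights are positive, $\nu$ gives positive mass to every state of size at most $1$. Choose $0<\epsilon\leq1/8$ so that all these masses are at least $3\epsilon$, and for $0\leq i\leq q$ set
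\[ \mathcal N_i=\Big\{\nu+\sum_{l\leq i}z_l\pi_l:\ \epsilon^l/2\leq z_l\leq\epsilon^l\Big\}. \]
Let $\nu_*\in\mathcal N_{i-1}$ and $0\leq z\leq\epsilon^i$. The measure $\pi_l$ is supported on subsets of $Y_l$, and $\sum_{l'>l}\epsilon^{l'}\leq\epsilon^l/4$. Hence $\nu_*+z\pi_i$ is a law which gives mass at least $\epsilon^q/4$ to each of $Y_1,\dots,Y_{i-1}$ and to each state of size at most $1$. These include all proper subsets of $Y_i$.

By Lemma \ref{l:sep}, the polynomial $u\mapsto\Phi(\nu_*+(1-u)\epsilon^i\pi_i)$ is bounded by $1$ on a fixed neighborhood of $[0,1]$. Lemma \ref{l:complex} with $\gamma=1/2$ gives $|\Phi(\nu_*)|\leq\max_{\mathcal N_i}|\Phi|^{c_1}$ for a constant $c_1>0$. After $q$ steps we find $\nu_1\in\mathcal N_q$ with $|\Phi(\nu_1)|\geq\sigma^{C_1}$. Every state has $\nu_1$-mass at least $\epsilon^q/4$.

\smallskip
\noindent\textit{Step 2: moving towards $\nu_0$.} The laws on the segment from $\nu_0$ to $\nu_1$ have all their masses bounded below by a positive constant. Let $\nu_*$ be one of them. By Lemma \ref{l:sep}, for a small constant $r>0$ the polynomial
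\[ \Psi(u_1,\dots,u_q)=\Phi\Big(\nu_*+r\sum_lu_l\pi_l\Big) \]
is bounded by $1$ whenever one variable lies in the disc of radius $2$ and the others lie in $[-1,1]$.

Substitute $u_l=(\zeta_l+\zeta_l^{-1})/2$. We obtain a Laurent polynomial $\sum_{\mathbf j\in\mathbb Z^q}c_{\mathbf j}\zeta^{\mathbf j}$ which is bounded by $1$ when one variable has modulus in $[1/3,3]$ and the others have modulus $1$. Cauchy's estimates give $|c_{\mathbf j}|\leq3^{-\max_l|j_l|}\leq3^{-\|\mathbf j\|_1/q}$. Therefore
\[ |\Psi|\leq M\coloneqq\sum_{\mathbf j\in\mathbb Z^q}(2/3)^{\|\mathbf j\|_1/q}<\infty \]
whenever $2^{-1/q}\leq|\zeta_l|\leq2^{1/q}$ for all $l$. The corresponding points $(u_1,\dots,u_q)$ cover a fixed neighborhood of $0$ in $\mathbb C^q$.

The difference $\nu_1-\nu_0$ is a linear combination of the $\pi_l$ with bounded coefficients. Indeed, subtract multiples of $\pi_q,\dots,\pi_1$ in turn to cancel its masses at $Y_q,\dots,Y_1$. What remains is supported on states of size at most $1$, and its total mass and vertex marginals are zero, so it vanishes.

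It follows that $\phi(z)=\Phi((1-z)\nu_0+z\nu_1)/M$ is bounded by $1$ on a fixed neighborhood of $[0,1]$. Since $|\phi(1)|\geq\sigma^{C_1}/M$ and $\sigma\leq 1/2$, Lemma \ref{l:complex} yields $z\in[0,\gamma]$ with $|\phi(z)|\geq\sigma^{C\log(1/\gamma)}=\gamma^{C\log(1/\sigma)}$. As $M\geq1$, this is the required bound.
\end{proof}

\section{Simulations and collapses}\label{s:sim}

This section is purely combinatorial, and the dimension $n$ does not appear in it. Iterated doubles quickly become unwieldy, so we keep track of them through simpler systems.

\subsection{Simulations}

\begin{defn}
Let $\cK$ and $\cL$ be systems with the same weighted root $T$. A \emph{simulation of $\cK$ by $\cL$} consists of a \emph{label} $\lambda(y)$ for each vertex $y$ of $\cK$, which is a set of vertices of $\cL$, and a random map $\psi$ from states of $\cL$ to states of $\cK$, such that the following hold.
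\begin{enumerate}
\item[(S1)] For each view $\tau$ of $\cK$, its label $\lambda(\tau)=\bigcup_{y\in\tau}\lambda(y)$ lies in a view of $\cL$. For each outcome of $\psi$, whether $y\in\psi(Z)$ depends only on $Z\cap\lambda(y)$.
\item[(S2)] Each $y\in T$ is \emph{kept}, meaning that $\lambda(y)=\{y\}$ and that $y\in\psi(Z)$ exactly when $y\in Z$.
\item[(S3)] If $Z$ has the standard distribution on $\lambda(y)$ and is independent of $\psi$, then $y\in\psi(Z)$ with probability $w(y)$.
\item[(S4)] For each view $\tau$ of $\cK$ and each $B\subseteq\tau\setminus T$ with $|B|\leq1$, there is a state $Z$ of $\cL$, disjoint from $T$, such that $\psi(Z)\cap\tau=B$ with positive probability.
\end{enumerate}
We write $\cK\rightsquigarrow\cL$ if $\cL$ simulates a system obtained from $\cK$ by zero or more doublings.
\end{defn}

By (S1), in (S4) we may always take $Z\subseteq\lambda(\tau)$, and then $|Z|\leq1$.

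\begin{lem}\label{l:trans}
The relation $\rightsquigarrow$ is transitive.
\end{lem}

\begin{proof}
First, simulations compose. Let $(\lambda,\psi)$ simulate $\cK$ by $\cL$, and let $(\lambda_1,\psi_1)$ independently simulate $\cL$ by $\mathcal M$. The labels $\lambda_1(\lambda(y))$ and the map $\psi\circ\psi_1$ satisfy (S1) and (S2). If $Z$ is standard on $\lambda_1(\lambda(y))$, then $\psi_1(Z)\cap\lambda(y)$ has at most one element and the correct marginals. So it is standard on $\lambda(y)$, which gives (S3). For (S4), first choose $Z\subseteq\lambda(\tau)$ using (S4) for $\psi$. Then apply (S4) for $\psi_1$ to $Z$ and a view of $\cL$ containing $\lambda(\tau)$.

It remains to show that if $\cL$ simulates $\cK$, then the double of $\cL$ along any set $U$ simulates a double of $\cK$. Double $\cK$ along $U_1=\{y:\lambda(y)\subseteq U\}$, and note that $U_1\cap T=U\cap T$. Retain the rule for each original vertex $y$. Give $y'$ the label $\lambda(y)'$, and decide its membership by the copy of the rule for $y$, with the same outcome of $\psi$. The two prescriptions agree when $y\in U_1$.

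If a view $\tau$ is not contained in $U_1$, then a view of $\cL$ containing $\lambda(\tau)$ is not contained in $U$. So that view and its copy are both views of the double of $\cL$. On each of $\tau$ and $\tau'$ the new map is a copy of the old one, and the vertices of $T\cup T'$ are kept. Hence states go to states, and (S1)--(S3) hold.

In (S4), take $Z=B$ if the view is $T'$, or if $B=\{y'\}$ with $y\in T\setminus U$. In every other case take the set $Z\subseteq\lambda(\tau)$ supplied by the original simulation, or its copy.
\end{proof}

\subsubsection{Elementary simulations}\label{ss:elem}

Besides keeping vertices, we use two ways of producing a set $H$ of non-root vertices.
\begin{enumerate}
\item[$\bullet$] \emph{Splitting} a non-root vertex $r$ of $\cL$, with $w(r)=w(H)$, among $H$. Every $y\in H$ has label $\{r\}$. Select one $y\in H$, each with probability $w(y)/w(r)$, and put it in $\psi(Z)$ exactly when $r\in Z$.
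\item[$\bullet$] \emph{Inserting} $H$ with given labels. This requires that the numbers $w(y)/(1-w(\lambda(y)))$, $y\in H$, sum to less than $1$. Select at most one $y\in H$ with these probabilities, and put it in $\psi(Z)$ exactly when $Z\cap\lambda(y)=\emptyset$.
\end{enumerate}
Suppose that each vertex is kept, obtained by splitting, or inserted, with independent selections. Then we only need to check that the label of each view lies in a view and that states go to states. Indeed, (S3) holds by construction. For (S4), take $Z=B$ for a kept vertex, $Z=\{r\}$ for a vertex obtained by splitting $r$, and $Z=\emptyset$ for an inserted vertex or for $B=\emptyset$.

\subsection{Collapsing one view}

The following proposition is the key step of the construction.

\begin{prop}\label{p:collapse}
Let $\cK$ be a system with vertex set $Q$, and let $\tau$ be a view with $T\not\subseteq\tau$. Let $X\subseteq\tau$ be a nonempty set which is contained neither in $T$ nor in any other view, and assume that
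\begin{equation}\label{e:room}
w(Q)+2^{2^{|X|}}w(X)<1.
\end{equation}
Let $\cL$ be obtained from $\cK$ by replacing $\tau$ with the views $\tau\setminus\{y\}$, $y\in X$. Then $\cK\rightsquigarrow\cL$.
\end{prop}

\begin{proof}
Put $P=\tau\setminus X$, and call the views of $\cK$ other than $\tau$ \emph{old}. Let $\cG$ be an upward closed family of nonempty subsets of $X$ with $X\in\cG$. We define a system $\cK_\cG$ with root $T$ and a new vertex $r_F$ for each $F\in\cG$. Its views are the old views and all sets
\begin{equation}\label{e:chain}
P\cup E\cup\{r_G:G\in\cC\},
\end{equation}
where $\cC\subseteq\cG$ is a chain, possibly empty, and
\[ E\subsetneq X,\qquad E\subseteq G\ \text{ for all } G\in\cC,\qquad E\notin\cG\ \text{ if } X\in\cC. \]
We call \eqref{e:chain} the \emph{chain view} $(E,\cC)$.

We start with $\cG=\{X\}$ and $w(r_X)=w(Q\setminus\tau)$. At each step we add to $\cG$ a maximal nonempty set $F\notin\cG$, and we put $w(r_F)=w(H_F)$, where
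\[ H_F=(X\setminus F)\cup\{r_G:G\in\cG,\ G\not\supseteq F\}. \]
The sum $w(X)+\sum_{G\in\cG\setminus\{X\}}w(r_G)$ at most doubles at each step. So \eqref{e:room} ensures that, throughout,
\begin{equation}\label{e:room2}
w(\tau)+\sum_{G\in\cG}w(r_G)=w(Q)+\sum_{G\in\cG\setminus\{X\}}w(r_G)<1.
\end{equation}
In particular, every view has weight less than $1$. By Lemma \ref{l:trans}, the following three steps prove the proposition.

\smallskip
\noindent\textit{Step 1: $\cK\rightsquigarrow\cK_{\{X\}}$.} Double $\cK$ along $\tau$. Keep the original vertices, and split $r_X$ among $(Q\setminus\tau)'$. The surviving original views are old. If $B$ is the root or an old view, then the label of $B'$ lies in the chain view $(B\cap X,\{X\})$, since $B\cap X\neq X$. A state meets this chain view in at most one point, so its image meets $B'$ in at most one point.

\smallskip
\noindent\textit{Step 2: $\cK_\cG\rightsquigarrow\cK_{\cG\cup\{F\}}$.} Double $\cK_\cG$ along
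\[ U=P\cup F\cup\{r_G:G\in\cG,\ G\supseteq F\}. \]
The vertices outside $U$ are those of $H_F$ and of $Q\setminus\tau$. Keep the original vertices, split $r_F$ among $H_F'$, and insert $(Q\setminus\tau)'$ with all labels equal to $P\cup F\cup\{r_F\}$. The insertion is allowed by \eqref{e:room2}.

Observe that a chain view $(E,\cC)$ of $\cK_\cG$ with $X\in\cC$ and $E\supseteq F$ is discarded in the doubling. Indeed, $E\notin\cG$, so $E=F$ by the maximality of $F$, and then the view lies in $U$. We now check the three kinds of views of the double.
\begin{enumerate}
\item[(1)] A surviving original view consists of kept vertices. By the observation, it is still a view of $\cK_{\cG\cup\{F\}}$.
\item[(2)] The copy of a surviving chain view $(E,\cC)$ has its label inside
\[ P\cup(E\cap F)\cup\{r_F\}\cup\{r_G:G\in\cC,\ G\supseteq F\}. \]
This is a chain view of $\cK_{\cG\cup\{F\}}$. For if $X\in\cC$, then $E\cap F\subsetneq F$ by the observation, and so $E\cap F\notin\cG\cup\{F\}$. The copy consists of kept vertices and vertices of $H_F'$, so the image of a state meets it in at most one point.
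\item[(3)] The copy of the root or of an old view has its label inside $P\cup F\cup\{r_F\}$, which is the chain view $(F,\{F\})$. A state meets this set in one kept vertex, in $r_F$, or not at all. Accordingly, its image meets the copy in at most that kept vertex, at most one vertex of $H_F'$, or at most one inserted vertex.
\end{enumerate}

\smallskip
\noindent\textit{Step 3: $\cL$ simulates $\cK_\cG$ when $\cG$ contains all nonempty subsets of $X$.} Keep the vertices that belong to $Q$. Insert the vertices $r_G$ with labels $\lambda(r_X)=P$ and $\lambda(r_G)=P\cup G$ for $G\neq X$. This is allowed by \eqref{e:room2}.

The old views are views of $\cL$. For a chain view $(E,\cC)$, let $G_*$ be the largest of $E$ and the members of $\cC\setminus\{X\}$. The label of the view is $P\cup G_*$, which lies in a view of $\cL$ because $G_*\neq X$. Moreover $\lambda(r_G)\supseteq P\cup E$ for every $G\in\cC$; for $G=X$ this holds because $E\notin\cG$ forces $E=\emptyset$. So an inserted vertex of the view never appears together with a kept one, and states go to states.
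\end{proof}

\subsection{The system of a combinatorial line}

Let $A=[k]$ and $\beta=1$, and fix $L=2k\,2^{2^k}$. Put $Q=A\times[L]$ and $Q_\alpha=\{\alpha\}\times[L]$. The \emph{line system} $\cK_0$ has root $T=Q\setminus Q_1$, views $Q\setminus Q_\alpha$ for $2\leq\alpha\leq k$, and all weights equal to $\frac1{(k+1)L}$. Each letter is divided into $L$ parts so that \eqref{e:room} will hold.

Let $\cK$ be a system with root $T$. A map $\psi$ from $\{Z\subseteq T:|Z|\leq1\}$ to the states of $\cK$ is \emph{insensitive} if
\begin{enumerate}
\item[$\bullet$] $\psi(Z)\cap T=Z$ for all $Z$, and
\item[$\bullet$] for each view $\tau$ there is $\alpha\neq1$ such that $\psi(Z)\cap\tau$ depends only on $Z\setminus Q_\alpha$.
\end{enumerate}

\begin{prop}\label{p:cone}
There are a system $\cK$, obtained from $\cK_0$ by doublings, and a random insensitive map $\psi$ with the following property. If $Z$ is standard on $T$ and independent of $\psi$, then the distribution $\nu_0$ of $\psi(Z)$ is a positive law of $\cK$.
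\end{prop}

\begin{proof}
Let $\theta=(k+\frac12)/(k+1)$, and work at first with the larger weights $w^+=w/\theta$. Let $\cL$ be the system with root $T$ and views $T\setminus Q_\alpha$, $2\leq\alpha\leq k$.

\smallskip
\noindent\textit{Step 1: $\cK_0\rightsquigarrow\cL$ for the weights $w^+$.} Let $\mathcal H$ be the family of all subsets of views of $\cK_0$. Suppose that $B\in\mathcal H$ meets $Q_1$. Let $j$ be largest such that $B$ meets each of $Q_1,\dots,Q_j$, so that $j\leq k-1$. The \emph{signature} of $B$ is $(l_1,\dots,l_j,\infty)$, where $l_i=\min\{l:(i,l)\in B\}$. The sets with this signature are exactly the sets between
\[ X=\{(i,l_i):i\leq j\}\quad\text{and}\quad\tau=\{(i,l):i\leq j,\ l\geq l_i\}\cup\bigcup_{i\geq j+2}Q_i. \]
Remove these classes from $\mathcal H$ one at a time, in increasing lexicographic order of signature. To each stage associate the system with root $T$ whose views are the maximal remaining sets.

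Every member of $\mathcal H$ containing $X$ has signature at most that of $X$. So when the class of $X$ is reached, it consists of all the remaining supersets of $X$. In particular, the remaining family is always closed under subsets, and $\tau$ is the only current view containing $X$. Also $X\not\subseteq T$ and $T\not\subseteq\tau$, and \eqref{e:room} holds by the choice of $L$, since $|X|\leq k-1$. Thus Proposition \ref{p:collapse} applies. The system it produces is simulated by that of the next stage, by keeping every vertex. The last stage is $\cL$, and Lemma \ref{l:trans} completes the step.

\smallskip
\noindent\textit{Step 2: obtaining a positive law.} By Step 1, for the weights $w^+$ there is a simulation $(\lambda,\psi_0)$ of an iterated double $\cK$ of $\cK_0$ by $\cL$. The states of $\cL$ are the sets $Z\subseteq T$ with $|Z|\leq1$. Every map satisfying (S1) and (S2) with the labels $\lambda$ is insensitive. The only state of $\cL$ disjoint from $T$ is $\emptyset$, so (S4) gives $\PP(y\in\psi_0(\emptyset))>0$ for every vertex $y\notin T$. This has two consequences.

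First, return to the weights $w$, and let $Z$ be standard on $T$. Its distribution is $\theta$ times the standard distribution for $w^+$, plus $(1-\theta)\delta_\emptyset$. By (S3), for $y\notin T$,
\begin{equation}\label{e:slack}
\PP\big(y\in\psi_0(Z)\big)=w(y)+(1-\theta)\,\PP\big(y\in\psi_0(\emptyset)\big)>w(y).
\end{equation}
Second, if $y\notin T$ and $a\in T$ lie in a common view, then $a\in\lambda(y)$. Otherwise the state $\psi_0(\{a\})$ would contain both $a$ and $y$ with positive probability.

For a state $Y$ of $\cK$ define
\[ \psi^Y(Z)=Z\cup\{y\in Y\setminus T:\ Z\cap\lambda(y)=Y\cap\lambda(y)\}. \]
This set is a state. Indeed, two of its non-root vertices cannot share a view, since both lie in $Y$. If $Z=\{a\}$ and a non-root vertex $y\in\psi^Y(Z)$ shares a view with $a$, then $a\in\lambda(y)$, and hence $a\in Y$; this too is impossible. Thus $\psi^Y$ satisfies (S1) and (S2), and $\psi^Y(Y\cap T)=Y$.

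Modify $\psi_0$ by using instead each of the maps $\psi^Y$ with a small positive probability. Every state now occurs with positive probability, and the strict inequalities \eqref{e:slack} persist. Finally, independently for each $y\notin T$, delete $y$ from all values of the map with the probability that reduces its marginal to $w(y)$. These probabilities are less than $1$, and the resulting random map $\psi$ is as required.
\end{proof}

\section{Proof of the inverse theorem}\label{s:inv}

We prove Theorem \ref{t:inv}. We may assume that $A=[k]$ and $\beta=1$. Let $l_1,\dots,l_n$ be uniform in $[L]$, independent of each other and of $v$. Encode $v_i$ by the state $Z_i$ of $\cK_0$ which equals $\{(v_i,l_i)\}$ if $v_i\in A$ and $\emptyset$ if $v_i=x$. The states $Z_i$ are independent and have a common hereditary law. For each $\alpha$, the tuple $\mathbf Z\cap(Q\setminus Q_\alpha)$ determines $v(\alpha)$, an empty entry being read as $\alpha$. So the functions $f_\alpha$ define an assignment on $\cK_0$, with root function $f_1$, whose value has modulus at least $\sigma$.

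Let $\cK$, $\psi$ and $\nu_0$ be as in Proposition \ref{p:cone}. Repeated use of Lemma \ref{l:double} gives a hereditary law $\nu$ of $\cK$ and an assignment with root function $f_1$ such that $|\Phi(\nu)|\geq\sigma^{C_1}$. Here $\cK,\nu,\nu_0$ and $C_1$ depend only on $k$. By Proposition \ref{p:cont}, there are a law $\nu_1$ and $z\in[0,\gamma]$ such that $\nu_z=(1-z)\nu_0+z\nu_1$ satisfies
\begin{equation}\label{e:final}
|\Phi(\nu_z)|\geq\gamma^{C\log(1/\sigma)},\qquad C=C(k).
\end{equation}
Let $\psi'$ be a random map which sends each $Z\subseteq T$ with $|Z|\leq1$ to a sample of $\nu_1$ conditioned to meet $T$ in $Z$. If $Z$ is standard on $T$ and independent of $\psi'$, then $\psi'(Z)$ has distribution $\nu_1$.

Now make the following independent choices: $t\sim\mu_1$, $J\sim z$, uniform $l_i\in[L]$, and copies $\psi_i$ of $\psi$ and $\psi_i'$ of $\psi'$ for $i\in[n]$. Let $Z_i=\{(t_i,l_i)\}$ if $t_i\neq1$, and $Z_i=\emptyset$ if $t_i=1$. Each $Z_i$ is standard on $T$. Put
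\[ Y_i=\psi_i(Z_i)\ \text{ for } i\notin J,\qquad Y_i=\psi_i'(Z_i)\ \text{ for } i\in J. \]
Then $Y_1,\dots,Y_n$ are independent with distribution $\nu_z$, and the root function at $\mathbf Y\cap T$ equals $f_1(t)$.

Fix all the choices except $t$, and consider a view $\tau$. By the construction in Proposition \ref{p:cone}, $\lambda(\tau)\subseteq T\setminus Q_\alpha$ for some $\alpha\neq1$, and this same $\alpha$ serves for every outcome of $\psi$. So for all $i\notin J$ the set $Y_i\cap\tau$ depends only on $Z_i\setminus Q_\alpha$, which is empty both when $t_i=\alpha$ and when $t_i=1$. Thus $g_\tau(\mathbf Y\cap\tau)$, as a function of $t$, is $(\alpha,1)$-insensitive outside $J$. Grouping the views according to $\alpha$, we see that the average over $t$ has modulus at most $\|f_1\|_{1,J}$. Hence
\[ |\Phi(\nu_z)|\leq\E_{J\sim z}\|f_1\|_{1,J}\leq\E_{J\sim\gamma}\|f_1\|_{1,J}. \]
Together with \eqref{e:final}, this proves Theorem \ref{t:inv}, and with it Theorem \ref{t:main}. \qed

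\section{Optimality: proof of Theorem \ref{t:sharp}}\label{s:ex}

\subsection{The process}

Let $A=[k]$ and $b=\frac3{4(k+1)}$, and assume that $\sigma\leq b/8$. Let $d\geq1$ be the largest integer with $b^d\geq8\sigma$. Then $\sigma\geq b^{4d}$, so $d$ is at least a positive multiple of $\log(1/\sigma)$, the multiple depending only on $k$.

Call $t\in A^n$ \emph{$\beta$-typical} if $\beta$ occurs in $t$ more often than any other letter. Under $\mu_\beta$ this fails with exponentially small probability. Define $\chi_\beta\colon A\to[-1,1]$ for $\beta\in A$ by
\[ \chi_1(1)=\tfrac12,\quad\chi_1(2)=-1,\qquad\chi_2(1)=1,\quad\chi_2(2)=-\tfrac12, \]
all other values being $0$. In particular $\chi_\beta=0$ for $\beta\geq3$. Each $\chi_\beta(t_i)$ has mean zero under $\mu_\beta$.

Put two words in the same \emph{class} if they differ only at coordinates where both have letters in $\{1,2\}$. Independently for each class $K$, choose a uniform sign $\xi_K$ and $d$ independent uniform indices $i_{K,1},\dots,i_{K,d}\in[n]$. Given these choices, let $h(t)\in\{-1,1\}$, $t\in A^n$, be independent. The conditional mean of $h(t)$ is $\xi_K\prod_{l=1}^d\chi_\beta(t_{i_{K,l}})$ if $t\in K$ is $\beta$-typical, and is $0$ if $t$ is typical for no letter. Set $D_t=[h(t)=1]$.

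Then $\PP(D_t)=1/2$, and the restrictions of $h$ to different classes are independent. If $s\neq s'$ lie in one class and are $\beta$-typical and $\beta'$-typical respectively, then
\begin{equation}\label{e:pair}
\int h(s)h(s')\,d\PP=\Big(\frac1n\sum_{i=1}^n\chi_\beta(s_i)\chi_{\beta'}(s'_i)\Big)^d.
\end{equation}
For $s=v(1)$, $s'=v(2)$, $\beta=1$ and $\beta'=2$, the summands are independent with mean $\frac1{k+1}(\frac12+\frac12-\frac14)=b$. Hence $\E_v\PP(D_{v(1)}\cap D_{v(2)})\to\frac14(1+b^d)$ as $n\to\infty$. So $\dev(\cD)\geq\sigma$ for large $n$.

\subsection{Bounding the correlation}

Fix $\beta$ and $|J|\leq m\leq n/2$, and put $\rho=\frac{m+1}{n+2}$. Since $\mathbf 1_{D_t}-\frac12=\frac12h(t)$, it suffices to bound $\int\|h\|_{\beta,J}\,d\PP$. Choose $\alpha_0\neq\beta$, with $\{\alpha_0,\beta\}=\{1,2\}$ if $\beta\leq2$.

Sample $t\sim\mu_\beta$, and independently for each $i\notin J$ assign an \emph{owner} in $A\setminus\{\beta\}$. If $t_i\neq\beta$, the owner is $t_i$. If $t_i=\beta$, each $\alpha\notin\{\alpha_0,\beta\}$ is the owner with probability $n^{-1/2}$, and otherwise the owner is $\alpha_0$. Let $y_\alpha$ be the restriction of $t$ to the coordinates owned by $\alpha$; it is a word in the letters $\alpha$ and $\beta$.

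Condition on the owners and on the restriction of $t$ to $J$. The words $y_\alpha$ are then independent, and a function which is $(\alpha,\beta)$-insensitive outside $J$ does not depend on $y_\alpha$. Take two conditionally independent copies of each $y_\alpha$, and let $t^e$, $e\in\{0,1\}^{A\setminus\{\beta\}}$, be the words assembled from them. By \eqref{e:box} and Jensen's inequality,
\begin{equation}\label{e:boxh}
\Big(\int\|h\|_{\beta,J}\,d\PP\Big)^{2^{k-1}}\leq\E\int\prod_eh(t^e)\,d\PP.
\end{equation}

Each $t^e$ has distribution $\mu_\beta$. For each $\alpha\neq\beta$, a given $i\notin J$ is owned by $\alpha$ and distinguishes the two copies of $y_\alpha$ with probability $\Omega_k(n^{-1/2})$. There are at least $n/2$ coordinates outside $J$. So, with probability $1-e^{-\Omega_k(\sqrt n)}$, the words $t^e$ are distinct and $\beta$-typical. Suppose that this is the case.

If $\beta\geq3$, the inner integral in \eqref{e:boxh} vanishes. If $\beta\leq2$, the words $t^e$ form pairs which differ only in $y_{\alpha_0}$. Each pair lies in one class, and different pairs lie in different classes. Let $s,s'$ be the pair containing $t^{(0,\dots,0)}$. By \eqref{e:pair}, the inner integral has modulus at most $|R|^d$, where
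\[ R=\frac1n\sum_{i=1}^n\chi_\beta(s_i)\chi_\beta(s_i'). \]

Without any conditioning, the summands of $R$ are independent and bounded by $1$. For $i\notin J$ their mean is $O_k(n^{-1/2})$. Indeed, the conditional mean of $\chi_\beta(s_i)$, given that $\alpha_0$ owns $i$, is $O_k(n^{-1/2})$; and the probability that another letter owns $i$ while $\chi_\beta(s_i)\neq0$ is also $O_k(n^{-1/2})$. By Hoeffding's inequality, for large $n$ the right-hand side of \eqref{e:boxh} is therefore at most
\[ \big(m/n+n^{-1/3}\big)^d+e^{-n^{1/4}}. \]
We have $m/n\leq\rho\leq2^{-3/4}\rho^{1/4}$ and $\rho\geq1/(n+2)$. So this expression is at most $\rho^{d/4}$ once $n$ is large in terms of $k$ and $d$, uniformly in $m$ and $J$. Consequently every $(\beta,J)$-structured process $\cS$ satisfies
\[ \Delta_\beta(\cD,\cS)\leq\rho^{d/2^{k+1}}\leq\rho^{c\log(1/\sigma)} \]
for a suitable $c=c(k)>0$. This proves Theorem \ref{t:sharp}. \qed

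\end{document}
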